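\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Odd-Sunflower-Free Families from a Parity Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{odd-sunflower} is a family of two or more nonempty sets that covers each point of its union an odd number of times. Frankl, Pach, and P\'alv\"olgyi proved that, for large $n$, one can find more than $1.502148^n$ subsets of an $n$-element set with no odd-sunflower among them. We prove this in a few lines, by applying one congruence three times to an explicit family. By a separate short argument, we also raise the bound to $1.518^n$.
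\end{abstract}

\section{Introduction}\label{intro}

Three or more sets form a \emph{sunflower} if all their pairwise intersections are equal. The study of these configurations goes back to Erd\H os and Rado~\cite{ErR60}. Erd\H os and Szemer\'edi~\cite{ErSz78} asked how many subsets of $\{1,\dots,n\}$ can be chosen without creating one. Deuber \emph{et al.}~\cite{DeEGKM97} showed that $1.551^{n-2}$ sets are possible for infinitely many $n$, and Naslund and Sawin~\cite{NaS17} proved an upper bound of $O(1.89^n)$. For a recent improvement of the latter, see~\cite{CoD26}.
\smallskip

Frankl, Pach, and P\'alv\"olgyi~\cite{FrPP24} proposed a parity version of this problem, which has also motivated work of Petr and Turek~\cite{PeT24}.

\begin{definition}
Distinct nonempty sets $F_1,\dots,F_t$, where $t\ge 2$, form an \emph{odd-sunflower} if each point of $F_1\cup\dots\cup F_t$ lies in an odd number of them. A family is \emph{odd-sunflower-free} if none of its subfamilies is an odd-sunflower.
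\end{definition}

Write $f_{odd}(n)$ for the largest size of an odd-sunflower-free family of subsets of $\{1,\dots,n\}$. The main result of~\cite{FrPP24} is the following.

\begin{theorem}[Frankl, Pach, and P\'alv\"olgyi]\label{thm:odd}
For all sufficiently large $n$, we have
$$f_{odd}(n)>1.502148^n.$$
\end{theorem}

The original proof first classifies the odd-sunflower multifamilies drawn from an odd-sunflower-free family. From this it deduces that, under antichain assumptions, being odd-sunflower-free is preserved by direct sums (an operation used for sunflowers by Abbott, Hanson, and Sauer~\cite{AbHS72}) and by wreath products. It then takes direct sums of an iterated wreath product on $4333797$ points.

We keep one idea from~\cite{FrPP24}: arrange triples into groups, skip one triple in each group, and take two points from each of the others. The new ingredient is a single point common to all the sets, which allows groups of eight triples. The resulting family is already large enough, and it can be checked directly, with no multifamilies, product lemmas, or iteration.

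If the skipped triples are selected by a random linear code instead, in the manner of Tolhuizen's construction of cancellative families~\cite{To00}, the bound improves.

\begin{theorem}\label{thm:code}
Let $n\ge 21$ and $r=\lfloor n/21\rfloor$. Then
$$f_{odd}(n)\ge \frac{(7/2)^{7r}}{4(7r+1)}.$$
Since $1.518^3<7/2$, it follows that $f_{odd}(n)>1.518^n$ for all sufficiently large $n$.
\end{theorem}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:odd}. Theorem~\ref{thm:code} is proved in Section~\ref{sec:code}, and we close with some remarks. Neither proof uses any earlier result.

\section{Proof of Theorem \ref{thm:odd}}\label{sec:proof}

If $F_1,\dots,F_t$ form an odd-sunflower with union $U$, then for every set $S$,
\begin{equation}\label{eq:parity}
|U\cap S|\equiv |F_1\cap S|+\dots+|F_t\cap S| \pmod 2,
\end{equation}
because the right-hand side counts each point of $U\cap S$ an odd number of times.

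\medskip
\textbf{Construction 1:}
Let $k=\lfloor (n-1)/24\rfloor$. In $\{1,\dots,n\}$, fix a point $z$ and $8k$ pairwise disjoint triples avoiding $z$, and divide the triples into $k$ groups of eight. Let $\F$ consist of all sets obtained by taking $z$, skipping one triple in each group, and taking two points from every other triple. Each member of $\F$ has $14k+1$ points, and $|\F|=(8\cdot 3^7)^k=17496^k$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $F_1,\dots,F_t\in\F$ form an odd-sunflower with union $U$. We apply \eqref{eq:parity} three times.

Taking $S=\{z\}$ shows that $t$ is odd.

Taking $S$ to be one of the triples shows that $U$ has $0$ or $2$ points in it. Hence, if $F_j$ meets a triple, it contains both points of $U$ in that triple.

If $U$ meets all eight triples of some group, let $S$ consist of one point of $U$ from each of them. By the previous step, $|F_j\cap S|=7$ for every $j$. This gives $8\equiv 7t \pmod 2$, which is impossible as $t$ is odd.

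Thus $U$ meets at most seven triples of each group, in two points each, and so $|U|\le 14k+1$. This forces $F_1=\dots=F_t=U$, a contradiction. Therefore,
$$f_{odd}(n)\ge 17496^k\ge 17496^{n/24-1}.$$
Since $1.5022^{24}<3.39^8<11.5^4<17496$, the right-hand side exceeds $1.5022^n$ for all sufficiently large $n$.
\end{proof}

\begin{remark}
Groups of $q$ triples give the growth rate $(q3^{q-1})^{1/(3q)}$, and the best integer choice is $q=8$. Without the point $z$, this choice is not available: fix a pair in each triple, and the eight ways of skipping one triple of a group form an odd-sunflower. Accordingly, \cite{FrPP24} uses $q=9$, which gives $1.502144\ldots$, and reaches $1.502148$ by a further wreath product.
\end{remark}

\section{Linear Code Constructions}\label{sec:code}

We now turn to the stronger bound. Identify the subsets of $\{1,\dots,m\}$ with the vectors of $\mathbb F_2^m$. A member of a subspace $\C\subseteq\mathbb F_2^m$ is \emph{maximal} if no other member of $\C$ contains it.

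\medskip
\textbf{Construction 2:}
Fix pairwise disjoint triples $T_1,\dots,T_m$ and a subspace $\C\subseteq\mathbb F_2^m$. For every maximal member $A$ of $\C$, take all $3^{|A|}$ sets that consist of two points from each $T_i$ with $i\in A$. Denote the family of all these sets by $\F(\C)$.

\begin{lemma}\label{lem:code}
For every subspace $\C$, the family $\F(\C)$ is odd-sunflower-free.
\end{lemma}

\begin{proof}
Suppose that $F_1,\dots,F_t\in\F(\C)$ form an odd-sunflower with union $U$. Let $A_1,\dots,A_t$ be the corresponding maximal members of $\C$, not necessarily distinct, and let $A$ be their union.

By \eqref{eq:parity}, $U$ has $0$ or $2$ points in each triple, so $F_j\cap T_i=U\cap T_i$ whenever $i\in A_j$. For $i\in A$, a point of $U\cap T_i$ therefore lies in $F_j$ if and only if $i\in A_j$, and so $i\in A_j$ for an odd number of indices $j$. This means that $A=A_1+\dots+A_t\in\C$. By maximality, $A_j=A$ for every $j$. Hence $F_j=U$ for every $j$, a contradiction.
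\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
Put $m=7r$, so that the triples fit into $\{1,\dots,n\}$. Let $\C$ be the kernel of a uniformly random $(r+1)\times m$ matrix over $\mathbb F_2$. Any two distinct nonzero vectors are linearly independent, so they belong to $\C$ independently, each with probability $2^{-r-1}$.

A set $A\subseteq\{1,\dots,m\}$ of size $6r$ has fewer than $2^r$ proper supersets. By the union bound, it is a maximal member of $\C$ with probability at least
$$2^{-r-1}-2^r\cdot 2^{-2r-2}=2^{-r-2}.$$
Consequently, for some $\C$,
$$|\F(\C)|\ge \binom{7r}{r}3^{6r}\,2^{-r-2}=2^{-7r-2}\binom{7r}{r}6^{6r}\ge 2^{-7r-2}\,\frac{7^{7r}}{7r+1}.$$
The last step holds because $\binom{7r}{r}6^{6r}$ is the largest of the $7r+1$ terms $\binom{7r}{j}6^{7r-j}$, whose sum is $7^{7r}$. Indeed, the ratio of term $j+1$ to term $j$ is $\frac{7r-j}{6(j+1)}$, which is at least $1$ exactly when $j<r$. Lemma~\ref{lem:code} completes the proof.
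\end{proof}

\section{Concluding remarks}

The maximal members of a subspace $\C\subseteq\mathbb F_2^n$ already form an odd-sunflower-free family, since the union of an odd-sunflower equals its sum. Up to complementation and translation of the code, these are essentially the families of Tolhuizen~\cite{To00}; see~\cite{FaH26} for a short account of his construction.

On their own, however, they cannot prove Theorem~\ref{thm:odd}. If $A,B,B'$ are maximal in $\C$ and $A\cap B=A\cap B'$, then $A+B+B'$ is a member of $\C$ containing $A$, so $B=B'$. The complements of the maximal members thus form a \emph{cancellative} family, that is, one in which $X\cup Y=X\cup Y'$ implies $Y=Y'$. By a theorem of Frankl and F\"uredi~\cite{FrF84}, such a family on $n$ points has at most $n\cdot 1.5^n$ members. Passing $1.5$ in Theorem~\ref{thm:code} therefore depends on combining the code with the triples of~\cite{FrPP24}.

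We do not know whether the constant $(7/2)^{1/3}$ can be improved.

\begin{thebibliography}{99}

\bibitem{AbHS72} H. L. Abbott, D. Hanson, and N. Sauer: Intersection theorems for systems of sets, \emph{J. Combin. Theory Ser. A} \textbf{12} (1972), 381--389.

\bibitem{CoD26} S. Costa and S. Della Fiore: Sunflowers and friends: new bounds via quasi-additivity, preprint, arXiv:2612.41326.

\bibitem{DeEGKM97} W. A. Deuber, P. Erd\H os, D. S. Gunderson, A. V. Kostochka, and A. G. Meyer: Intersection statements for systems of sets, \emph{J. Combin. Theory Ser. A} \textbf{79} (1997), 118--132.

\bibitem{ErR60} P. Erd\H os and R. Rado: Intersection theorems for systems of sets, \emph{J. London Math. Soc.} \textbf{35} (1960), 85--90.

\bibitem{ErSz78} P. Erd\H os and E. Szemer\'edi: Combinatorial properties of systems of sets, \emph{J. Combin. Theory Ser. A} \textbf{24} (1978), 308--313.

\bibitem{FaH26} Y. Fang and H. Huang: On cancellative pairs of families of subsets, preprint, arXiv:2609.01483.

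\bibitem{FrF84} P. Frankl and Z. F\"uredi: Union-free hypergraphs and probability theory, \emph{European J. Combin.} \textbf{5} (1984), 127--131.

\bibitem{FrPP24} P. Frankl, J. Pach, and D. P\'alv\"olgyi: Odd-sunflowers, \emph{J. Combin. Theory Ser. A} \textbf{206} (2024), 105889; arXiv:2310.16701.

\bibitem{NaS17} E. Naslund and W. Sawin: Upper bounds for sunflower-free sets, \emph{Forum Math. Sigma} \textbf{5} (2017), e15.

\bibitem{PeT24} J. Petr and P. Turek: Towards odd-sunflowers: temperate families and lightnings, preprint, arXiv:2406.18437.

\bibitem{To00} L. M. G. M. Tolhuizen: New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback, \emph{IEEE Trans. Inform. Theory} \textbf{46} (2000), 1043--1046.

\end{thebibliography}

\end{document}
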